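\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\x}{\boldsymbol x}
\newcommand{\B}{\mathcal B}
\newcommand{\ds}[1]{[\![#1]\!]}
\DeclareMathOperator{\init}{in}

\title{Identity Testing for Read-Once Oblivious Arithmetic Branching Programs with Low-Rank Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gurjar, Korwar and Saxena constructed hitting sets of size $dn^{O(\log w)}$ for read-once oblivious arithmetic branching programs (ROABPs) with $n$ variables, individual degree $d$ and width $w$, when the variable order is known and the characteristic is zero or large. We give hitting sets, over every field, whose exponent depends on the \emph{rank of the coefficient matrices} instead of the width.

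Our first result concerns ordered set-multilinear programs with $n$ layers and $N$ variables per layer. If the matrix of each variable has rank at most $b$, we get a hitting set of size $(nN)^{O(1)}n^{O(\log b)}$. This is polynomial for constant $b$, whatever the width. In particular, it is polynomial when each variable occurs on a bounded number of edges.

Our second result concerns ROABPs in which the coefficients of a product of $r$ consecutive layers have rank at most $b$. We get size $(d+1)^{O(r)}(2rdb)^{O(\log n)}$, and also size $(n(d+1)^r)^{O(\sqrt{\log n})}(2b)^{O(\log n)}$. For polynomial-width ROABPs with no restriction on the rank, a polynomial-size hitting set remains open.
\end{abstract}

\section{Introduction}

In polynomial identity testing (PIT) one has to decide whether a succinctly described polynomial is zero. A whitebox test may inspect the description, while a blackbox test may only evaluate the polynomial. A deterministic blackbox test for a class of polynomials amounts to an explicit \emph{hitting set}, a list of points such that no nonzero member of the class vanishes on all of them.

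A \emph{read-once oblivious arithmetic branching program} (ROABP) computes a product $D_1(x_1)\cdots D_n(x_n)$ of matrices with univariate entries, where the first factor is a row and the last is a column. Its width $w$ is the largest dimension of a factor. Nisan~\cite{Nis91} characterized the width by the ranks of coefficient matrices, and Raz and Shpilka~\cite{RS05} gave a polynomial-time whitebox test.

The blackbox problem has been harder. For individual degree $d$, Forbes and Shpilka~\cite{FS13} found hitting sets of size $(ndw)^{O(\log n)}$ when the order of the variables is known. Following~\cite{FSS14}, Agrawal et al.~\cite{AGKS15} matched this bound for an unknown order. Gurjar, Korwar and Saxena~\cite{GKS17} reduced the known-order bound to $O(ndw^{\log n})$ in zero or large characteristic, which is polynomial for constant width. They asked for three improvements: unknown order, every field, and polynomial size. Guo and Gurjar~\cite{GG20} obtained further savings for small width, including in the unknown-order case. When $w$ is polynomial in $n$, all these bounds are $n^{\Omega(\log n)}$. The same is true of the test of Jansen, Qiao and Sarma~\cite{JQS10} for ordered programs that use each variable on few edges. Polynomial-size hitting sets were recently found for polynomials with few partial derivatives~\cite{BLM26} and for noncommutative branching programs~\cite{BLM26,OAI26}. The latter consist of matrices, so they do not give hitting sets for ROABPs.

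A Boolean relative of the problem is to derandomize the Isolation Lemma~\cite{MVV87} for paths in a layered graph. Van Melkebeek and Prakriya~\cite{vMP19} did this with $O(\log^{3/2}n)$ random bits and vertex weights of that length. Hoza~\cite{Hoz26} recently reduced both quantities to $O(\log n)$ (see also Pavan and Vinodchandran~\cite{PV26}). These constructions give each vertex its own weight, whereas a blackbox test can only give weights to variables. They yield hitting sets when the variable that a path reads determines the vertex that it reaches. They fail once a variable occurs on two edges of a layer. Two paths can then read the same variable at different vertices, and paths with the same monomial can cancel.

Our first result handles this situation. An \emph{ordered set-multilinear ABP} is a product $D_1\cdots D_n$ with $D_i=\sum_{j=1}^N D_{i,j}\,x_{i,j}$, where the $D_{i,j}$ are matrices over the field.

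\begin{theorem*}[Theorem~\ref{thm:sm}]
Over every field, a hitting set of size $(nN)^{O(1)}n^{O(\log b)}$ can be constructed for the ordered set-multilinear ABPs in which every $D_{i,j}$ has rank at most $b$. The width is unrestricted.
\end{theorem*}

The rank is at most the width, but it can be much smaller. Programs of rank $1$ can already need width $N$, so the earlier hitting sets for this class have size $n^{\Omega(\log N)}$. The case $b=1$ is essentially Hoza's theorem. For every constant $b\ge2$, the theorem improves a quasi-polynomial bound to a polynomial one.

The proof has two steps. First we choose weights on the variables and keep only the lightest terms of the polynomial. We do not try to isolate a single monomial. We show that once the variables read in two layers are fixed, at most $b^2$ variables survive in the layer midway between them. The shape of the weights is taken from Hoza: seed digits multiply the symbols of an error-correcting code, at geometrically increasing scales. Our analysis replaces lightest paths by lightest \emph{bases} of a space of dimension $b^2$, in the spirit of basis isolation~\cite{AGKS15}, and this accounts for cancellations. The surviving polynomial may still have large width. However, at every node of a binary tree on the layers it has rank at most $b^3$, after the two enclosing layers are fixed. In the second step we show that this local bound suffices for a recursive merging of variables, as in~\cite{GKS17}.

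For the second step we replace the curve $(t^w,t^w+t^{w-1})$ of~\cite{GKS17} by a curve with $w$ branches through the origin, which works in every characteristic. As a by-product, width-$w$ ROABPs in a known order have hitting sets of size $nd(w+1)^{\lceil\log n\rceil}+1$ over every field (Theorem~\ref{thm:width}).

Our second result applies the same method to ROABPs. Cut the layers into consecutive groups of $r$. We say that the ROABP has \emph{$r$-step rank} at most $b$ if, in each group, every coefficient of the product of the layers has rank at most $b$.

\begin{theorem*}[Theorem~\ref{thm:roabp}]
Over every field, for $n$-variate, individual-degree-$d$ ROABPs of $r$-step rank at most $b$ in a known order, hitting sets of each of the following sizes can be constructed:
\[
(d+1)^{O(r)}\,(2rdb)^{O(\log n)}\qquad\text{and}\qquad \bigl(n(d+1)^r\bigr)^{O(\sqrt{\log n})}\,(2b)^{O(\log n)}.
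\]
\end{theorem*}

For example, a polynomial $\sum_{a\in\{0,1\}^n}\x^a\prod_i h_i(a_i,\dots,a_{i+r})$ with arbitrary functions $h_i$ has $r$-step rank $1$, and it may need width $2^r$. For $r=\Theta(\log n)$, the first bound is $n^{O(\log\log n)}$ in place of $n^{O(\log n)}$. For $r=1$, polynomial $d$ and $b\le 2^{\sqrt{\log n}}$, the second bound is $2^{O(\log^{3/2}n)}$.

These results fall short of a polynomial-size hitting set for all ROABPs. When $b$ is as large as the width, they give no asymptotic improvement over~\cite{GKS17} apart from removing the condition on the field.

\section{Preliminaries}

\subsection{Definitions and notation}

Let $[n]=\{1,\dots,n\}$ and $\ds{d}=\{0,\dots,d\}$. Logarithms are to base $2$, and we assume $n\ge2$ and $d\ge1$. If $m$ is a monomial in a specified subset of the variables, then $P[m]$ is its coefficient in the polynomial $P$. This coefficient is a polynomial in the other variables.

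A \emph{weight assignment} $\omega$ gives each variable a nonnegative integer, and it extends additively to monomials. The \emph{initial form} $\init_\omega(P)$ of $P\ne0$ is the sum of the terms of $P$ of least weight.

Suppose the variables are split into two sets $Y$ and $Z$. The \emph{rank} of $P$ for this split is the rank of the matrix of its coefficients, with rows indexed by monomials in $Y$ and columns by monomials in $Z$. Equivalently, it is the least $b$ such that $P=\sum_{u=1}^b P_u(Y)P'_u(Z)$. The second description shows that the rank cannot increase when we extract a coefficient, or substitute polynomials for $Y$ and for $Z$ using disjoint sets of new variables.

\begin{lemma}\label{lem:init}
Let $P\neq 0$ be a polynomial and $\omega$ a weight assignment.
\begin{enumerate}
\item For any split of the variables, the rank of $\init_\omega(P)$ is at most that of $P$.
\item For any monomial $m$ in a subset of the variables, $\init_\omega(P)[m]$ is either zero or $\init_\omega(P[m])$.
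\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu$ be the least weight of a term of $P$. Multiply the $(m_1,m_2)$ entry of the coefficient matrix by $\tau^{\omega(m_1)+\omega(m_2)-\mu}$. This only scales rows and columns, so it preserves the rank. The new entries are polynomials in $\tau$, and at $\tau=0$ they give the coefficient matrix of $\init_\omega(P)$. This proves the first part.

For the second part, $\init_\omega(P)[m]$ consists of the terms of $P[m]$ of weight $\mu-\omega(m)$, and $P[m]$ has no lighter term.
\end{proof}

Our constructions use a nonzero field element $\theta$ whose multiplicative order is at least the stated size of the hitting set. In characteristic zero we take $\theta=2$. In positive characteristic we pass, if necessary, to an extension of logarithmic degree, as is usual in blackbox PIT. We say that a set \emph{can be constructed} if it can be listed deterministically in time polynomial in its stated size.

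\subsection{Arithmetic branching programs}

\subsubsection{Block programs}

It is convenient to treat both of our models together. Let $\Sigma$ be a set of $N\ge2$ exponent vectors of a fixed length. We call them \emph{labels}. Let $\x_1,\dots,\x_n$ be disjoint blocks of variables, each of that length.

\begin{definition}
A \emph{$\Sigma$-program} is a product
\[
f=D_1(\x_1)\cdots D_n(\x_n),\qquad D_i(\x_i)=\sum_{e\in\Sigma}D_{i,e}\,\x_i^e,
\]
where the $D_{i,e}$ are matrices over $\F$, $D_1$ has one row, and $D_n$ has one column. The program has \emph{rank at most $b$} if every $D_{i,e}$ has rank at most $b$.
\end{definition}

A monomial of $f$ has one label at each position $i$. We write $m_i$ for the label of the monomial $m$ at position $i$.

\subsubsection{Set-multilinear ABPs and ROABPs}

If $\Sigma$ consists of the $N$ unit vectors of length $N$, then $\Sigma$-programs are the ordered set-multilinear ABPs. View $D_i$ as the adjacency matrix of a layer of edges. If $x_{i,j}$ occurs on at most $b$ edges, then $D_{i,j}$ has at most $b$ nonzero entries, and so has rank at most $b$.

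If $\Sigma=\ds{d}^r$, then $N=(d+1)^r$. An ROABP of individual degree $d$ and $r$-step rank at most $b$ is a $\Sigma$-program of rank at most $b$, with at most $n$ blocks. If the last group is short, we fill it with unused variables.

In both cases there is a linear form $\kappa$ with nonnegative integer coefficients that maps $\Sigma$ bijectively onto $\ds{N-1}$. Its $j$-th coefficient is $\kappa_j=j-1$ in the first case and $\kappa_j=(d+1)^{j-1}$ in the second. From now on, $\Sigma$ is one of these two sets.

\section{Merging variables over every field}

\subsection{Bivariate ROABP}

For $M\ge1$, define
\[
\pi_M(t)=\prod_{j=0}^{M-1}(t-\theta^j).
\]
The curve $(\pi_M(t),\,t\,\pi_M(t))$ passes through the origin at $t=\theta^j$, with slope $\theta^j$.

\begin{lemma}\label{lem:merge}
Let $\K$ be a field containing $\theta$. Let $G\in\K[y_1,y_2]$ be nonzero, of rank at most $M$, and of total degree less than the order of $\theta$. Then $G(\pi_M(t),\,t\,\pi_M(t))\ne0$.
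\end{lemma}
\begin{proof}
Let $G_k$ be the nonzero homogeneous part of $G$ of least degree $k$. By Lemma~\ref{lem:init}, it has rank at most $M$. Its coefficient matrix has at most one nonzero entry in each row and in each column, so $G_k$ has at most $M$ terms. (The same count for the top-degree part is used in~\cite{GKS17}.) Every other homogeneous part has larger degree. Hence, for some polynomial $h$,
\[
G(\pi_M,\,t\,\pi_M)=\pi_M^{\,k}\cdot\bigl(G_k(1,t)+\pi_M(t)\,h(t)\bigr).
\]
The polynomial $G_k(1,t)$ is nonzero and has at most $M$ terms $t^a$. The corresponding elements $\theta^a$ are distinct. By the usual Vandermonde argument for sparse polynomials~\cite{BT88}, $G_k(1,\theta^j)\ne0$ for some $j\in\ds{M-1}$. Since $\pi_M(\theta^j)=0$, the second factor is nonzero at $t=\theta^j$.
\end{proof}

We refer to the substitution $(y_1,y_2)\mapsto(\pi_M(t),\,t\,\pi_M(t))$, with a new variable $t$, as \emph{merging $y_1$ and $y_2$ with strength $M$}. Both substituted polynomials have degree at most $M+1$.

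The polynomial $y_2^2+y_1^2+y_1$ is the example in~\cite{GKS17} on which their curve fails in characteristic $2$. Our map sends it to $\pi_2\cdot(1+(t^2+1)\pi_2)$, which is nonzero.

\subsection{$n$-variate ROABP}

The recursion of~\cite{GKS17} now goes through without any condition on the field.

\begin{theorem}\label{thm:width}
Over every field, a hitting set of size $nd(w+1)^{\lceil\log n\rceil}+1$ can be constructed for the $n$-variate, individual-degree-$d$ polynomials computed by width-$w$ ROABPs in a known order.
\end{theorem}
\begin{proof}
Add unused variables so that their number is $2^{\lceil\log n\rceil}$. In one round, merge the consecutive pairs of variables with strength $w$, one pair at a time. Over the field of rational functions in the other variables, the current polynomial has rank at most $w$ in the pair. So it stays nonzero by Lemma~\ref{lem:merge}. The product of the two layers becomes a single layer in the new variable, so we again have an ROABP of width $w$.

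A round halves the number of variables and multiplies the total degree by at most $w+1$. We end with a nonzero univariate polynomial of degree at most $\Delta=nd(w+1)^{\lceil\log n\rceil}$. It is nonzero at one of $\theta^0,\dots,\theta^{\Delta}$.
\end{proof}

\section{Hitting set for programs of low rank}

Throughout this section, $f=D_1\cdots D_n\ne0$ is a $\Sigma$-program of rank at most $b$. We assume that $n=2^\ell-1$. To arrange this, append $1\times1$ factors $\x_i^{e}$ for a fixed label $e$. This at most doubles $n$, and a point that hits the new polynomial also hits the old one. We regard positions $0$ and $n+1$ as blocks with no variables, a single label, and the $1\times1$ matrix $(1)$.

\subsection{Windows}

The \emph{level} $\lambda(i)\in\ds{\ell-1}$ of a position $i\in[n]$ is the largest $\lambda$ such that $2^\lambda$ divides $i$. Put
\[
i^-=i-2^{\lambda(i)},\qquad i^+=i+2^{\lambda(i)},\qquad I_i=\{j: i^-<j<i^+\}.
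\]
We call $I_i$ the \emph{window} of $i$. Each of $i^-,i^+$ is $0$, or $n+1$, or has level greater than $\lambda(i)$. Apart from $i$, the window contains exactly $2^h$ positions of level $\lambda(i)-h$, for each $h\in[\lambda(i)]$. If $\lambda(i)\ge1$, then $I_i$ consists of $i$ and the windows of its two \emph{children} $i\pm2^{\lambda(i)-1}$.

For labels $e^-$ at $i^-$ and $e^+$ at $i^+$, let $V(i,e^-,e^+)$ be the $\F$-span of the entries of
\begin{equation}\label{eq:window}
D_{i^-,e^-}\Bigl(\prod_{j\in I_i}D_j(\x_j)\Bigr)D_{i^+,e^+}.
\end{equation}
There are at most $nN^2$ such \emph{window spaces}.

\begin{lemma}\label{lem:window}
The space $V(i,e^-,e^+)$ has dimension at most $b^2$. It contains $f[m]$ for every monomial $m$ in the blocks outside $I_i$ that has labels $e^-,e^+$ at $i^-,i^+$.
\end{lemma}
\begin{proof}
Factor each of the two outer matrices in~\eqref{eq:window} through $\F^b$. Every entry of~\eqref{eq:window} is then a linear combination of the entries of one $b\times b$ matrix of polynomials. The coefficient $f[m]$ is obtained from~\eqref{eq:window} by multiplying by a constant row on the left and a constant column on the right.
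\end{proof}

\begin{definition}
A weight assignment $\omega$ is \emph{narrowing} if, for each window space $V=V(i,e^-,e^+)$, there is a set $E\subseteq\Sigma$ with $|E|\le b^2$ and the following property. For every nonzero $P\in V$, every monomial $m$ of $\init_\omega(P)$ has $m_i\in E$.
\end{definition}

It is important that a single set $E$ serves all of $V$. We get such a set from the lightest bases.

Let $V=V(i,e^-,e^+)$ have dimension $\nu\ge1$. Each monomial $m$ with labels in $\Sigma$ at the positions of $I_i$ defines a functional $P\mapsto P[m]$ on $V$. A \emph{basis} is a set $\B$ of $\nu$ such monomials whose functionals are linearly independent. It is \emph{optimal} if $\omega(\B)=\sum_{m\in\B}\omega(m)$ is least possible. We say that $V$ has a \emph{tie} if there are two optimal bases $\B$ and $(\B\setminus\{m\})\cup\{m'\}$ with $m_i\ne m'_i$.

\begin{lemma}\label{lem:tie}
If no nonzero window space has a tie, then $\omega$ is narrowing.
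\end{lemma}
\begin{proof}
Fix a nonzero window space $V$ at position $i$ and an optimal basis $\B$. Let $E=\{m_i:m\in\B\}$, so that $|E|\le b^2$. Let $m'$ be a monomial of $\init_\omega(P)$ for some nonzero $P\in V$, and suppose that $m'_i\notin E$.

The functionals of all monomials lighter than $m'$ vanish on $P$, but the functional of $m'$ does not. So it is outside their span. Run the greedy algorithm for a lightest basis, placing $m'$ first among the monomials of its weight. It selects $m'$. Thus $m'$ lies in an optimal basis $\B'$, and $m'\notin\B$.

By the symmetric exchange property of bases~\cite{Bru69}, there is $m\in\B\setminus\B'$ such that both $(\B\setminus\{m\})\cup\{m'\}$ and $(\B'\setminus\{m'\})\cup\{m\}$ are bases. Their weights add up to $\omega(\B)+\omega(\B')$, so both are optimal. As $m_i\in E$ and $m'_i\notin E$, this is a tie.
\end{proof}

\subsection{Narrowing weights}

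\begin{definition}
A \emph{$(K,R)$-code} for $\Sigma$ is a list $c_1,\dots,c_K$ of linear forms with nonnegative integer coefficients and values in $\ds{R}$ on $\Sigma$, such that any two distinct labels are distinguished by at least $K/2$ of the forms.
\end{definition}

Fix such a code and an integer $g\in[\ell]$. Set
\[
\rho=b^2R,\qquad \gamma=8\rho,\qquad Q=\bigl\lceil 4(\rho+1)^2(2nN^2)^{2/K}\bigr\rceil,\qquad \beta=32\rho Q.
\]
Divide the levels into $\lceil\ell/g\rceil$ groups of at most $g$ consecutive levels, so that level $\lambda$ lies in group $\lfloor\lambda/g\rfloor$. A \emph{seed} $z$ consists of digits $z_{a,k}\in\ds{Q-1}$, one for each group $a$ and each $k\in[K]$. It defines the weights
\begin{equation}\label{eq:weights}
\omega_z(\x_j^e)=\gamma^{\,\lambda(j)\bmod g}\sum_{k=1}^K\beta^{k-1}\,z_{\lfloor\lambda(j)/g\rfloor,\,k}\;c_k(e).
\end{equation}
The right-hand side is linear in $e$, so it comes from a weight assignment on the variables. For $e\in\Sigma$ it is at most $\gamma^g\beta^K$.

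With $g=\ell$, all levels share the same digits, and~\eqref{eq:weights} has the form of Hoza's weights~\cite{Hoz26,PV26}. The use of a separate seed for each group of levels follows~\cite{vMP19}.

\begin{lemma}\label{lem:narrow}
The assignment $\omega_z$ is narrowing for at least half of the seeds $z$.
\end{lemma}
\begin{proof}
Choose $z$ uniformly at random. By Lemma~\ref{lem:tie} and a union bound, it suffices to show that a fixed nonzero space $V=V(i,e^-,e^+)$ has a tie with probability at most $1/(2nN^2)$.

Let $a$ be the group of $\lambda(i)$. Fix the digits of all other groups, and write $z_k$ for $z_{a,k}$. Let $J$ be the set of positions in $I_i\setminus\{i\}$ whose level lies in group $a$. For a basis $\B$, define
\[
S_k(\B)=\sum_{m\in\B}c_k(m_i),\qquad
\varepsilon_k(\B)=\sum_{m\in\B}\sum_{j\in J}\gamma^{\lambda(j)-\lambda(i)}c_k(m_j).
\]
Since $|\B|\le b^2$, the number $S_k(\B)$ is an integer in $\ds{\rho}$. Since the window has $2^h$ positions $h$ levels below $i$,
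\[
0\le\varepsilon_k(\B)\le\rho\sum_{h\ge1}(2/\gamma)^h\le 4\rho/\gamma=1/2.
\]
Let $W(\B)=\omega_z(\B)/\gamma^{\,\lambda(i)\bmod g}$. By~\eqref{eq:weights},
\[
W(\B)=W_0(\B)+\sum_{k=1}^K\beta^{k-1}z_k\bigl(S_k(\B)+\varepsilon_k(\B)\bigr),
\]
where $W_0(\B)$ comes from the lower groups and does not depend on $z_1,\dots,z_K$.

For $k\in[K]$, discard the digits below $k$ and rescale:
\[
W_k(\B)=\beta^{1-k}\Bigl(W_0(\B)+\sum_{k'\ge k}\beta^{k'-1}z_{k'}\bigl(S_{k'}(\B)+\varepsilon_{k'}(\B)\bigr)\Bigr).
\]
The discarded part is small:
\begin{equation}\label{eq:tail}
0\le\beta^{1-k}W(\B)-W_k(\B)\le 2\rho Q\sum_{h\ge1}\beta^{-h}\le 4\rho Q/\beta=1/8.
\end{equation}
For each value $\sigma$ that $S_k$ takes on some basis, put
\[
\mu_{k,\sigma}=\min\{W_k(\B): S_k(\B)=\sigma\}.
\]
Call the index $k$ \emph{close} if $|\mu_{k,\sigma}-\mu_{k,\sigma'}|\le1/8$ for some $\sigma\ne\sigma'$. This event depends only on $z_k,\dots,z_K$.

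\begin{claim}\label{cl:rare}
For any fixed $z_{k+1},\dots,z_K$, the index $k$ is close with probability at most $\delta=(\rho+1)^2/Q$.
\end{claim}
\begin{proof}
Increase $z_k$ by one. For each basis with $S_k(\B)=\sigma$, the value $W_k(\B)$ increases by an amount in $[\sigma,\sigma+1/2]$. Hence so does the minimum $\mu_{k,\sigma}$. For $\sigma>\sigma'$, the difference $\mu_{k,\sigma}-\mu_{k,\sigma'}$ therefore increases by at least $1/2$ at every step. So it lies in $[-1/8,1/8]$ for at most one value of $z_k$. There are at most $(\rho+1)^2$ pairs $\sigma,\sigma'$.
\end{proof}

\begin{claim}\label{cl:many}
If $V$ has a tie, then at least $K/2$ indices are close.
\end{claim}
\begin{proof}
Let $\B$ and $\B'=(\B\setminus\{m\})\cup\{m'\}$ be optimal, with $m_i\ne m'_i$. At least $K/2$ indices $k$ satisfy $c_k(m_i)\ne c_k(m'_i)$. For each of them, $\sigma=S_k(\B)$ and $\sigma'=S_k(\B')$ are different.

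Let $\mu=\beta^{1-k}W(\B)=\beta^{1-k}W(\B')$. By optimality and~\eqref{eq:tail}, every basis has $W_k\ge\mu-1/8$. Also by~\eqref{eq:tail}, both $\B$ and $\B'$ have $W_k\le\mu$. Thus $\mu_{k,\sigma}$ and $\mu_{k,\sigma'}$ both lie in $[\mu-1/8,\mu]$, and $k$ is close.
\end{proof}

Reveal the digits in the order $z_K,z_{K-1},\dots,z_1$. By Claim~\ref{cl:rare}, all indices in a given set $A\subseteq[K]$ are close with probability at most $\delta^{|A|}$. Our choice of $Q$ gives $\delta\le\frac14(2nN^2)^{-2/K}$. By Claim~\ref{cl:many}, the probability of a tie is at most
\[
2^K\delta^{K/2}\le\frac1{2nN^2}.\qedhere
\]
\end{proof}

Note that the proof takes no union bound over pairs of bases. A tie forces many close indices, whichever bases are involved in it.

\subsection{From narrowing weights to a hitting set}

Let $M=b^3$ and $\Delta=nN(M+1)^{2\ell}$. We define univariate polynomials $\phi_1(t),\dots,\phi_n(t)$ by a sequence of merges, each of strength $M$.

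Start with variables $y_1,\dots,y_n$, and process the positions in order of increasing level. After $i$ is processed, all the $y_j$ with $j\in I_i$ will have been replaced by polynomials in one variable $u_i$.
\begin{itemize}
\item If $\lambda(i)=0$, rename $y_i$ as $u_i$.
\item Otherwise, let $u_L,u_R$ be the variables of the left and right children of $i$. Merge $u_L$ and $y_i$ into a new variable $v$. Then merge $v$ and $u_R$ into $u_i$.
\end{itemize}
The last position processed is $2^{\ell-1}$, whose window is $[n]$. Call its variable $t$, and let $\phi_j(t)$ be the polynomial that has replaced $y_j$. Each level multiplies degrees by at most $(M+1)^2$, so $\deg\phi_j\le(M+1)^{2\ell}$.

\begin{lemma}\label{lem:tree}
Suppose that $\omega$ is narrowing and that $\theta$ has order greater than $\Delta$. Then $\init_\omega(f)$ stays nonzero under the substitution $x_{i,j}\mapsto\phi_i(t)^{\kappa_j}$.
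\end{lemma}
\begin{proof}
Write $f^*=\init_\omega(f)$. First substitute $x_{i,j}\mapsto y_i^{\kappa_j}$. This sends $\x_i^e$ to $y_i^{\kappa(e)}$. As $\kappa$ is injective on $\Sigma$, we get a nonzero polynomial of total degree less than $nN$. We show that it stays nonzero when each position is processed. Its total degree never exceeds $\Delta$, so the degree condition of Lemma~\ref{lem:merge} always holds.

Let $H\ne0$ be the polynomial just before a position $i$ of level at least $1$ is processed. Inside the window $I_i$, its variables are $u_L,y_i,u_R$. The positions $i^-$ and $i^+$ are unprocessed and lie in no processed window. So $y_{i^-}$ and $y_{i^+}$ are still variables of $H$, unless the position is $0$ or $n+1$. Every other variable stands for an interval of positions that lies entirely to the left of $i^-$ or entirely to the right of $i^+$.

Choose a monomial $m^*$ in all the variables except $u_L,y_i,u_R$ such that
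\[
G(u_L,y_i,u_R)=H[m^*]\ne0.
\]
The exponents of $y_{i^-}$ and $y_{i^+}$ in $m^*$ determine labels $e^-$ and $e^+$. Let $E$ be the set that the narrowing property gives for $V(i,e^-,e^+)$. We bound the complexity of $G$ in two steps.

\emph{Few labels occur at $i$.} The polynomial $G$ is a linear combination of the images, under the substitutions made inside $I_i$, of coefficients $f^*[m]$. Here $m$ ranges over the monomials in the blocks outside $I_i$ with labels $e^-,e^+$ at $i^-,i^+$. By Lemmas~\ref{lem:init} and~\ref{lem:window}, each $f^*[m]$ is zero or the initial form of an element of $V(i,e^-,e^+)$. So it uses only labels from $E$ at position $i$. Therefore
\[
G=\sum_{e\in E}y_i^{\kappa(e)}\,G_e(u_L,u_R),\qquad |E|\le b^2.
\]

\emph{Each $G_e$ has rank at most $b$.} Split the blocks other than $i$ into those to the left of $i$ and those to its right. The coefficient
\[
f[\x_i^e]=(D_1\cdots D_{i-1})\,D_{i,e}\,(D_{i+1}\cdots D_n)
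\]
has rank at most $b$ for this split. By Lemma~\ref{lem:init}, so does $f^*[\x_i^e]$. We obtain $G_e$ from $f^*[\x_i^e]$ by substitutions that act on the two sides separately, followed by the extraction of a coefficient. Neither operation increases the rank.

It follows that $G$ is a sum of at most $b^3=M$ products of the form $P(u_L)\,y_i^k\,P'(u_R)$. Over the field $\F(u_R)$, it has rank at most $M$ in $(u_L,y_i)$. By Lemma~\ref{lem:merge}, it stays nonzero when $u_L$ and $y_i$ are merged into $v$. The result is a sum of at most $M$ products $P''(v)P'(u_R)$. By Lemma~\ref{lem:merge} again, it stays nonzero when $v$ and $u_R$ are merged. The final result is the coefficient of $m^*$ in the new polynomial, which is therefore nonzero.
\end{proof}

Combining the two steps gives a hitting set from any code.

\begin{lemma}\label{lem:general}
Suppose we are given a $(K,R)$-code for $\Sigma$ and an integer $g\in[\ell]$. Let $\rho=b^2R$ and $\Lambda=(2\rho)^KnN$. Then a hitting set of size
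\[
\Lambda^{O(\lceil\ell/g\rceil)}\cdot(8\rho)^g\cdot(2b)^{O(\ell)}
\]
can be constructed for the $\Sigma$-programs of rank at most $b$.
\end{lemma}
\begin{proof}
For each seed $z$, consider the substitution
\[
x_{i,j}\mapsto\tau^{\,\omega_z(x_{i,j})}\,\phi_i(t)^{\kappa_j}.
\]
It turns $f$ into a polynomial $F_z(\tau,t)$ of degree at most $\Delta'=n\gamma^g\beta^K$ in $\tau$ and at most $\Delta$ in $t$. Let $\mu$ be the least $\omega_z$-weight of a term of $f$. The coefficient of $\tau^\mu$ in $F_z$ is the image of $\init_{\omega_z}(f)$ under $x_{i,j}\mapsto\phi_i(t)^{\kappa_j}$. By Lemmas~\ref{lem:narrow} and~\ref{lem:tree}, it is nonzero for some $z$. For this $z$, the polynomial $F_z$ is nonzero at a point $(\theta^k,\theta^{k'})$ with $k\in\ds{\Delta'}$ and $k'\in\ds{\Delta}$.

Listing the corresponding points for all $z,k,k'$ gives a hitting set of size at most
\[
Q^{K\lceil\ell/g\rceil}(\Delta'+1)(\Delta+1).
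\]
We have $Q^K\le(32\rho^2)^K(2nN^2)^2=\Lambda^{O(1)}$, and so $\beta^K=(32\rho Q)^K=\Lambda^{O(1)}$. Also $\gamma=8\rho$ and $\Delta\le nN(2b)^{6\ell}$. This gives the stated bound. The weights and the polynomials $\phi_i$ are explicit, so the points can be listed in time polynomial in this bound.
\end{proof}

\subsection{Choosing the code}

In the set-multilinear case, every function on $\Sigma$ is the restriction of a linear form. So we may use any error-correcting code.

\begin{theorem}\label{thm:sm}
Over every field, a hitting set of size $(nN)^{O(1)}n^{O(\log b)}$ can be constructed for the ordered set-multilinear ABPs with $n$ layers and $N$ variables per layer in which the matrix of every variable has rank at most $b$.
\end{theorem}
\begin{proof}
Let $q=16b$ and $K=\lceil4\log N/\log q\rceil$, so that $N^4\le q^K\le qN^4$. Greedily choose words of $\ds{q-1}^K$ at pairwise Hamming distance at least $K/2$. Each chosen word rules out at most $2^Kq^{K/2}$ words. Since $q\ge16$, we obtain at least
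\[
(\sqrt q/2)^K\ge q^{K/4}\ge N
\]
words, in time polynomial in $q^K$. Assign a different word to each label, and let $c_k(e)$ be the $k$-th symbol of the word of $e$. This is a $(K,q-1)$-code.

We have $2\rho\le q^3$, and hence $\Lambda\le q^3nN^{13}$. Lemma~\ref{lem:general} with $g=\ell$ gives size $(nN)^{O(1)}(2b)^{O(\log n)}$, which equals $(nN)^{O(1)}n^{O(\log b)}$.
\end{proof}

\begin{corollary}
For every constant $b$ and over every field, there is a polynomial-time blackbox identity test for the ordered set-multilinear ABPs in which each variable occurs on at most $b$ edges.
\end{corollary}

For an ROABP, the weight of a label must be a linear function of several exponents. This restricts the choice of the code.

\begin{theorem}\label{thm:roabp}
Consider the $n$-variate, individual-degree-$d$ polynomials computed by ROABPs of $r$-step rank at most $b$ in a known order. Over every field, hitting sets of the following sizes can be constructed for this class:
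\begin{enumerate}
\item $(d+1)^{O(r)}\,(2rdb)^{O(\log n)}$;
\item $\bigl(n(d+1)^r\bigr)^{O(\sqrt{\log n})}\,(2b)^{O(\log n)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Here $\Sigma=\ds{d}^r$, $N=(d+1)^r$ and $\ell=O(\log n)$.

For the first bound we use a Reed--Solomon code. Let $q$ be a prime between $\max\{2r,d+1,b\}$ and twice that number. Put
\[
a=\lfloor\log q/\log(d+1)\rfloor\ge1,\qquad K=2\lceil r/a\rceil\le q.
\]
Index the coordinates of a label by $j\in\ds{r-1}$. Associate with $e\in\Sigma$ the polynomial
\[
P_e(T)=\sum_j e_j\,(d+1)^{\,j\bmod a}\;T^{\lfloor j/a\rfloor}\in\F_q[T].
\]
Before reduction modulo $q$, each coefficient is a base-$(d+1)$ number smaller than $(d+1)^a\le q$. So distinct labels give distinct polynomials. These have degree less than $K/2$, and thus any two of them differ at more than $K/2$ of the points $1,\dots,K$.

Let $c_k$ be the linear form whose $j$-th coefficient is the residue of $(d+1)^{\,j\bmod a}\,k^{\lfloor j/a\rfloor}$ in $\ds{q-1}$. Then $c_k(e)\equiv P_e(k)\pmod q$. Hence these forms are a $(K,rdq)$-code, and $2\rho\le q^6$. From $a\ge\log q/(2\log(d+1))$ we get $q^K\le q^2(d+1)^{4r}$. So $\Lambda=(qnN)^{O(1)}$. Lemma~\ref{lem:general} with $g=\ell$ gives size $N^{O(1)}q^{O(\log n)}$, and $q=O(rdb)$.

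For the second bound, the single form $\kappa$ is a $(1,N-1)$-code. For this code, both $\Lambda$ and $8\rho$ are $(bnN)^{O(1)}$. Apply Lemma~\ref{lem:general} with $g=\lceil\sqrt\ell\,\rceil$.
\end{proof}

\section{Discussion}

The hitting sets above pay a factor $b^{O(1)}$ for each level of the recursion. Informally, $b$ measures the part of the state of the program that the current label does not reveal. The revealed part, however large, costs only a polynomial factor in total in the set-multilinear case. Several questions remain.
\begin{enumerate}
\item Remove the factor $b^{O(\log n)}$. Since the rank never exceeds the width, this would give polynomial-size hitting sets for all ROABPs in a known order. Our weights do not help with it, because they do not separate paths that read the same label in the middle of a window. We also make no progress on the candidate curve $(t^r,(t+1)^r,\dots,(t+n-1)^r)$ proposed in~\cite{GKS17}.
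\item Allow the constant coefficient of each layer to have arbitrary rank. This would cover the ordered programs of~\cite{JQS10}, in which a path may skip variables. Lemma~\ref{lem:window} fails for such programs.
\item Handle an unknown order. Both the levels in~\eqref{eq:weights} and the tree of merges depend on the order.
\item Make the bounds of Theorem~\ref{thm:roabp} polynomial when $b$ is constant and $(d+1)^r$ is polynomial. The loss comes from the range of the code, which grows with $r$ and $d$ because its symbols must be linear in the exponents.
\end{enumerate}

\end{document}
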